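\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The field-road diffusion model: optimal decay and sharp bounds on the fundamental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the linear field-road system, a heat equation in a half-space of $\R^N$ exchanges mass with a heat equation on the boundary. Alfaro, Ducasse and Tr\'eton bounded its solutions by $t^{-N/2}\ln t$, for a fast road and compactly supported data, and conjectured that the logarithm is superfluous. We prove this for all values of the parameters and all integrable data, with explicit constants and the exact asymptotic profile. We then determine the fundamental solution up to a bounded factor, at all times and all pairs of points. The proofs rest on a positive formula involving the time spent on the road. As consequences, we find the threshold at which the exchange flux reverses, and the Fujita exponent of the model, critical case included.
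\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{linear} field-road system
\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v, &\quad t>0,\ x\in\R^{N-1},\ y>0,\\[3pt]
-d\partial_y v|_{y=0}=\mu u-\nu v|_{y=0}, &\quad t>0,\ x\in\R^{N-1},\\[3pt]
\partial_t u=D\Delta u+\nu v|_{y=0}-\mu u, &\quad t>0,\ x\in\R^{N-1},
\end{array}
\right.
\end{equation}
where $N\ge2$ and $d,D,\mu,\nu>0$. The unknown $v(t,x,y)$ is the density of a population in a half-space (the field), and $u(t,x)$ is its density on the bordering hyperplane (the road).

\medskip

Berestycki, Roquejoffre and Rossi \cite{BRR1} introduced this coupling, with a Fisher-KPP term in the first equation, to measure the effect of a transportation line on a biological invasion. They showed that the road speeds up the front exactly when $D>2d$. The shape of the invaded region was found in \cite{BRR2}, and Henderson and Lam \cite{HL} described it by a Hamilton-Jacobi equation. The purely diffusive model has been derived from a particle system in \cite{AMT}. For its relaxation to equilibrium in bounded domains, see \cite{ACN} and its references.

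In the half-space, Alfaro, Ducasse and Tr\'eton \cite{ADT} solved \eqref{syst} by a Fourier/Laplace transform. Their formula is an oscillatory integral involving the complex roots of a family of cubic polynomials. For $D>d$ and bounded, nonnegative, compactly supported data, they deduced from it that
\begin{equation}\label{old}
\|v(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}\le \frac{C_{v_0}\ln(1+t)+C_{v_0,u_0}}{(1+t)^{N/2}},
\end{equation}
see \cite[Theorem 2.2]{ADT}. They conjectured that the logarithm can be dropped, and that $D>d$ is not needed. We know of no later improvement of \eqref{old}.

More is known for a neighboring problem, the heat equation with a dynamical boundary condition, in which the boundary density is the trace of $v$. Ishige, Katayama and Kawakami \cite{IKK1,IKK2} obtained a positive formula for its fundamental solution, sharp decay rates and, in the absence of boundary diffusion, the Fujita exponent. Their upper and lower pointwise bounds \cite[Theorem 1.2]{IKK2} involve Gaussians of different variances. Casteras, Monsaingeon and Nenna \cite{CMN} computed the kernel of the associated sticky Brownian motion and studied its large deviations.

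\medskip

Here we first prove the conjecture of \cite{ADT}, for all parameters and all integrable data. We then address the finer question of the size of the fundamental solution at each point, and obtain upper and lower bounds \emph{whose ratio is constant} on the whole of space-time. This requires both the exact exponent, which is not Gaussian when $D>d$, and the exact algebraic prefactor.

Two other questions of \cite{ADT} are settled as a result. The first is the Fujita exponent, for whose critical case the logarithm in \eqref{old} is an obstacle (a related system, with both densities on the same space, is treated in \cite{Tre}). The second is a reversal of the exchange flux, observed numerically at $D=2d$ when $N=2$. We show that it occurs at $D=\frac{N}{N-1}d$.

\section{Main results}\label{s:results}

We put $n:=N-1$ and write $X=(x,y)$, $Z=(z,\omega)$ for points of $\R^N_+:=\R^n\times(0,\infty)$. The notation $A\lesssim A'$ means $A\le CA'$ with $C=C(N,d,D,\mu,\nu)$, and $A\asymp A'$ means $A\lesssim A'\lesssim A$. The letters $c,C$ denote positive constants with the same dependence. Solutions are classical for $t>0$ and take their datum $(v_0,u_0)$ in the $L^1_{\rm loc}$ sense.

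The change of variables $(t,X,v,u)\mapsto(\nu^2t/d,\ \nu X/d,\ v,\ \nu u/d)$ replaces $(d,D,\mu,\nu)$ with $(1,D/d,\mu d/\nu^2,1)$. We may therefore assume
\begin{equation}\label{norm}
d=\nu=1
\end{equation}
whenever this is convenient. For $x\in\R^n$ and $r\in\R$, let
\[
G_t(x):=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}},\qquad g_t(r):=\frac{e^{-r^2/4t}}{\sqrt{4\pi t}},\qquad h_t(r):=\frac rt\,g_t(r).
\]
For an integer $j\ge0$, $\sigma>0$ and $\lambda,\ell,\tau,r\ge0$, let
\[
f_j(\lambda,\ell):=e^{-\lambda-\ell}\sum_{m\ge\max(0,1-j)}\frac{\lambda^m\,\ell^{m+j-1}}{m!\,(m+j-1)!},
\qquad
Q_j(\sigma,\tau,r):=\int_0^\infty h_\sigma(r+\ell)f_j(\mu\tau,\ell)\,d\ell .
\]
For $j\in\{0,1,2\}$, we define a positive measure on $[0,t]$ and a positive kernel by
\begin{align}
\pi_j^{t,r}(d\tau)&:=\mu\,Q_j(t-\tau,\tau,r)\,d\tau+\one_{j=0}\,\mu e^{-\mu t}\,\delta_t(d\tau),\notag\\
K_j(t,x,r)&:=\int_{[0,t]}G_{t+(D-1)\tau}(x)\,\pi_j^{t,r}(d\tau).\label{defK}
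\end{align}
\emph{When $j=0$, it is always understood that $r=0$.} Finally, the heat kernel of $\R^N_+$ with the Robin condition $\partial_yv=v$ is
\begin{equation}\label{defH}
H(t,X,Z):=G_t(x-z)\big[g_t(y-\omega)-g_t(y+\omega)+Q_1(t,0,y+\omega)\big].
\end{equation}

\begin{theorem}[A positive formula for the solution]\label{th:formula}
Assume \eqref{norm}. For every bounded datum, \eqref{syst} has a unique bounded solution, given by
\begin{align}
v(t,X)&=\int_{\R^N_+}\big[H(t,X,Z)+K_2(t,x-z,y+\omega)\big]v_0(Z)\,dZ+\int_{\R^n}K_1(t,x-z,y)u_0(z)\,dz,\label{solv}\\
\mu u(t,x)&=\int_{\R^N_+}K_1(t,x-z,\omega)v_0(Z)\,dZ+\int_{\R^n}K_0(t,x-z,0)u_0(z)\,dz.\label{solu}
\end{align}
These formulas also define a contraction semigroup on $L^1(\R^N_+)\times L^1(\R^n)$.
\end{theorem}

For integrable data, ``the solution'' refers to this semigroup. In \eqref{defK}, one should think of $\tau$ as the time spent on the road, and of $j$ as the number of endpoints of the trajectory that lie in the field. The kernel $K_1/\mu$ is the kernel $\Lambda$ of \cite{ADT}. Decompositions according to the time spent on the boundary appear in \cite{IKK1,IKK2,CMN}, and reversible binding is described through the boundary local time, here $\ell$, in \cite{Gre}. We use Theorem \ref{th:formula} as a tool. Our first main result is the following.

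\begin{theorem}[Optimal decay and asymptotic profile]\label{th:decay}
Let $d,D,\mu,\nu>0$ be arbitrary, $v_0\in L^1(\R^N_+)$ and $u_0\in L^1(\R^n)$. Set $\chi:=\max(1,d/D)^{n/2}$. Then, for all $t>0$,
\begin{align}
\|v(t)\|_{L^\infty}&\le\chi\,\frac{2\|v_0\|_{L^1}+4\|u_0\|_{L^1}}{(4\pi dt)^{N/2}},\label{decv}\\
\frac\mu\nu\|u(t)\|_{L^\infty}&\le\chi\,\frac{4\|v_0\|_{L^1}+(4+2\sqrt{\mu d}/\nu)\|u_0\|_{L^1}}{(4\pi dt)^{N/2}}.\label{decu}
\end{align}
Moreover, let $M:=\int v_0+\int u_0$ and $\Gamma(t,X):=(4\pi dt)^{-N/2}e^{-|X|^2/4dt}$. As $t\to\infty$,
\begin{equation}\label{profile}
\big\|v(t)-2M\Gamma(t)\big\|_{L^\infty}+\Big\|\frac\mu\nu u(t)-2M\Gamma(t)|_{y=0}\Big\|_{L^\infty}=o(t^{-N/2}).
\end{equation}
The error is $O(t^{-(N+1)/2})$ if $|v_0|$ and $|u_0|$ have finite first moments.
\end{theorem}

Since bounded data give bounded solutions, \eqref{old} holds without the logarithm. By \eqref{profile}, $(4\pi dt)^{N/2}\|v(t)\|_{L^\infty}\to2|M|$. Thus the rate is attained by every solution of nonzero mass and, for $D\ge d$, the coefficient $2$ in \eqref{decv} is the best possible. We make no such claim for the other coefficients.

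\medskip

Our second main result describes the kernels pointwise. Assume \eqref{norm} and let
\[
\beta(k):=k^2+\frac{\mu k}{1+k},\qquad k\ge0 .
\]
For $t>0$, $x\in\R^n$ and $r\ge0$, define
\begin{equation}\label{defL}
L:=\max\big\{p|x|+qr-(p^2+q^2)t\ :\ p,q\ge0,\ (D-1)p^2\le\beta(q)\big\}.
\end{equation}
We shall see that the maximum is attained at a single point, still denoted by $(p,q)$. It is the admissible point nearest to $(|x|/2t,\,r/2t)$. We also set
\[
\kappa:=1+q+\frac1{\sqrt t},\qquad B:=\beta\Big(\frac r{2t}\Big)-(D-1)\frac{|x|^2}{4t^2}.
\]

\begin{theorem}[Sharp two-sided bounds on the fundamental solution]\label{th:sharp}
Assume \eqref{norm}, and let $D,\mu>0$ be arbitrary. The following holds for all $t>0$, $x\in\R^n$, $r\ge0$ and $j\in\{0,1,2\}$.
\begin{itemize}
\item[(i)] If $B\ge0$, then $q=\frac r{2t}$, $L=\frac{|x|^2+r^2}{4t}$ and, with $W:=(B+\kappa/\sqrt t)^{-1}$,
\[
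K_j(t,x,r)\asymp\frac{W}{t\kappa^j}\Big(r+\frac j\kappa+\frac W{\kappa^2}\Big)\frac{e^{-L}}{t^{N/2}}+\one_{j=0}\,e^{-\mu t}G_{Dt}(x).
\]
\item[(ii)] If $B<0$, which requires $D>1$, then
\[
K_j(t,x,r)\asymp\frac{1+q\sqrt t}{\kappa^{j+1}}\,\frac{e^{-L}}{t^{N/2}}.
\]
\item[(iii)] For all $X,Z\in\R^N_+$,
\[
H(t,X,Z)\asymp\min\Big(1,\frac{(1+y)(1+\omega)}t\Big)G_t(x-z)\,g_t(y-\omega).
\]
\end{itemize}
\end{theorem}

Point (iii) concerns only the classical Robin kernel, and is included so that every term of \eqref{solv}--\eqref{solu} is covered. The sign of $B$ tells whether it pays to travel along the road: $L<(|x|^2+r^2)/4t$ exactly when $B<0$. The curve $(D-1)p^2=\beta(q)$ is the dispersion relation of the exponential solutions used in \cite{BRR1}, and at the exponential scale this competition between field and road is the one studied in \cite{BRR2,HL}. What Theorem \ref{th:sharp} adds is that nothing is lost beyond a constant factor, even for short times, far tails and the transition between the two regimes.

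For example, let $t\to\infty$ with $x/t\neq 0$ and $r/t$ fixed. Then $e^LK_j$ is of order $t^{-(N-1)/2}$ if $B\le0$, of order $t^{-N/2}$ if $B>0$ and $r>0$, and of order $t^{-(N+2)/2}$ if $B>0$ and $r=0$.

\medskip

We end with the two applications. The flux from the road into the field is $F:=\mu u-\nu v|_{y=0}$.

\begin{theorem}[Asymptotics of the flux]\label{th:flux}
In the setting of Theorem \ref{th:decay}, as $t\to\infty$ and uniformly in $x$,
\[
F(t,x)=\frac{\nu M}{\mu d\,t}\Big[Nd-(N-1)D+(D-d)\frac{|x|^2}{2dt}\Big]\Gamma(t,x,0)+o(t^{-N/2-1}).
\]
\end{theorem}

\begin{theorem}[Fujita exponent]\label{th:fujita}
Add the term $v^{1+\alpha}$ to the right-hand side of the first equation of \eqref{syst}, and consider mild solutions with bounded, nonnegative, nontrivial data. If $0<\alpha\le2/N$, all of them blow up in finite time. If $\alpha>2/N$, some of them are global.
\end{theorem}

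Theorems \ref{th:formula}, \ref{th:decay} and \ref{th:sharp} are proved in Sections \ref{s:formula}, \ref{s:decay} and \ref{s:sharp}, respectively. Section \ref{s:appl} contains the applications and a comparison with the simulations of \cite{ADT}. Elementary facts on $g_t$, $h_t$ and $f_j$ are gathered in the Appendix. We assume \eqref{norm} in all proofs.

\section{The solution to the Cauchy problem}\label{s:formula}

We use the Fourier/Laplace transform of \cite{ADT}, but we invert it without factoring its denominator.

\begin{proof}[Proof of Theorem \ref{th:formula}]
Since $0\le f_j\le1$, \eqref{hint} gives $0\le Q_j(\sigma,\tau,r)\le2g_\sigma(r)$. By dominated convergence, the kernels $K_j$ and the moments of $\pi_j^{t,r}$ are continuous for $t>0$. By \eqref{lapg} and \eqref{lapf}, for $k>0$,
\[
\int_0^\infty e^{-k^2\sigma}Q_j(\sigma,\tau,r)\,d\sigma+\one_{j=0}\,e^{-\mu\tau}=\frac{e^{-kr}}{(1+k)^j}\,e^{-\mu\tau k/(1+k)}.
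\]
We multiply by $\mu e^{-(k^2+\delta)\tau}$, where $\delta>-k^2$, and integrate in $\tau>0$. With $t=\sigma+\tau$, this gives
\begin{equation}\label{master}
\int_0^\infty e^{-k^2t}\int_{[0,t]}e^{-\delta\tau}\,\pi_j^{t,r}(d\tau)\,dt=\frac{\mu\,e^{-kr}}{(1+k)^j\,(\beta(k)+\delta)} .
\end{equation}
For $k=\sqrt{s+|\xi|^2}$ and $\delta=(D-1)|\xi|^2$, the left-hand side is the $x$-Fourier/$t$-Laplace transform of $K_j$ at $(s,\xi)$.

With the same $k$ and $\delta$, the transformed version of \eqref{syst} reads
\begin{equation}\label{ode}
k^2\tilde v-\tilde v''=\hat v_0,\qquad \tilde v(0)-\tilde v'(0)=\mu\tilde u,\qquad (k^2+\delta+\mu)\tilde u-\tilde v(0)=\hat u_0,
\end{equation}
where primes denote $y$-derivatives. Its only bounded solution is
\begin{align*}
\tilde v(y)&=\int_0^\infty\Big[\frac{e^{-k|y-\omega|}-e^{-k(y+\omega)}}{2k}+\frac{e^{-k(y+\omega)}}{1+k}\Big]\hat v_0(\omega)\,d\omega+\frac{e^{-ky}}{1+k}\,\mu\tilde u,\\
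\tilde u&=\frac1{\beta(k)+\delta}\Big[\hat u_0+\frac1{1+k}\int_0^\infty e^{-k\omega}\hat v_0(\omega)\,d\omega\Big].
\end{align*}
Let $S(t)(v_0,u_0)$ be the pair defined by \eqref{solv}--\eqref{solu}. By \eqref{master} and \eqref{lapg}, its transform is precisely $(\tilde v,\tilde u)$.

The same computation, with $\xi=0$ and no Fourier transform, applies to the constant datum $\mathbf e:=(1,1/\mu)$. For this datum \eqref{ode} is solved by $\mathbf e/s$, so that $S(t)\mathbf e=\mathbf e$. The kernels being positive and symmetric, $S(t)$ is then a contraction for the norms $\max(\|v\|_{L^\infty},\mu\|u\|_{L^\infty})$ and $\|v\|_{L^1}+\|u\|_{L^1}$. By interpolation, it is bounded on $L^2\times L^2$.

We now endow $L^2(\R^N_+)\times L^2(\R^n)$ with the squared norm $\int v^2+\mu\int u^2$. Let $\mathcal A\ge0$ be the self-adjoint operator associated with the closed form
\[
\int_{\R^N_+}|\nabla v|^2+\mu D\int_{\R^n}|\nabla u|^2+\int_{\R^n}(v|_{y=0}-\mu u)^2,\qquad (v,u)\in H^1\times H^1 .
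\]
By elliptic regularity, $e^{-t\mathcal A}(v_0,u_0)$ is smooth for $t>0$ and solves \eqref{syst}. For smooth compactly supported data, the Fourier transform of $(s+\mathcal A)^{-1}(v_0,u_0)$ is the bounded solution of \eqref{ode}. Injectivity of the Laplace transform and density give
\begin{equation}\label{selfadj}
S(t)=e^{-t\mathcal A}\quad\text{on }L^2\times L^2 .
\end{equation}
The semigroup property on $L^1\times L^1$ follows by density.

Let $\mathbf f$ be a bounded datum, say $|\mathbf f|\le\mathbf e$ componentwise, and let a subscript $R$ denote truncation to $\{|X|<R\}$. The solutions $S(t)\mathbf f_R$ are uniformly bounded and converge pointwise to $S(t)\mathbf f$. The limit solves \eqref{syst} by local parabolic estimates, applied alternately on the road and in the field. It takes the datum $\mathbf f$, because $|S(t)(\mathbf f-\mathbf f_R)|\le\mathbf e-S(t)\mathbf e_R$, which tends to $0$ in $L^2(\{|X|<R\})$ as $t\to0$.

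Last, let $(v,u)$ be a bounded solution with zero datum, and let $\zeta$ be Lipschitz with compact support. We test the equations with $\zeta^2v$ and $\mu\zeta^2u$. The exchange terms add up to $-\int\zeta^2(v|_{y=0}-\mu u)^2\le0$, whence
\[
\frac12\frac d{dt}\Big(\int\zeta^2v^2+\mu\int\zeta^2u^2\Big)\le\int|\nabla\zeta|^2v^2+\mu D\int|\nabla_x\zeta|^2u^2 .
\]
We integrate in time, take $\zeta=(e^{-|X|}-\eps)_+$ and let $\eps\to0$. Gronwall's lemma gives $(v,u)=0$.
\end{proof}

\section{The optimal decay rate}\label{s:decay}

By positivity, it is enough to control the mass $m_j(t,r):=\pi_j^{t,r}([0,t])$ and the first moment of $\pi_j^{t,r}$. Both are governed by a damped oscillator.

\begin{proof}[Proof of Theorem \ref{th:decay}]
Let $A_1$ be the solution of
\[
A_1''+A_1'+\mu A_1=\mu,\qquad A_1(0)=A_1'(0)=0,
\]
and put $A_0:=A_1+A_1'$ and $A_2(\ell):=\int_0^\ell e^{s-\ell}A_1(s)\,ds$. The energy $(A_1')^2+\mu(A_1-1)^2$ is nonincreasing and starts from $\mu$. Hence
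\[
0\le A_1\le2,\qquad 0\le A_2\le2,\qquad |A_0|\le2+\sqrt\mu .
\]
Moreover, $A_1''$ and the three functions $A_j-1$ decay exponentially. We have
\[
\int_0^\infty e^{-k\ell}A_j(\ell)\,d\ell=\frac{\mu(1+k)^{1-j}}{k(k^2+k+\mu)}=\frac{\mu}{(1+k)^j\beta(k)} .
\]
We compare this with \eqref{master} and with its $\delta$-derivative, both taken at $\delta=0$. In view of \eqref{lapg}, we obtain
\begin{equation}\label{moments}
m_j(t,r)=\int_0^\infty h_t(r+\ell)A_j(\ell)\,d\ell,\qquad
\int\tau\,\pi_j^{t,r}(d\tau)=\frac1\mu\int_0^\infty h_t(r+\ell)(A_0*A_j)(\ell)\,d\ell,
\end{equation}
where $*$ is the convolution on the half-line.

\medskip
\noindent\emph{Step 1: the upper bounds.} From \eqref{moments} and \eqref{hint},
\begin{equation}\label{mass}
m_1(t,r),\ m_2(t,r)\le4g_t(r),\qquad m_0(t,0)\le(4+2\sqrt\mu)\,g_t(0).
\end{equation}
To get the best constant for $H+K_2$, consider
\[
R(t,r):=-g_t(r)+Q_1(t,0,r)+m_2(t,r).
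\]
Its $t$-Laplace transform at $k^2$ is
\[
\frac{e^{-kr}}{2k}\Big[-1+\frac{2k}{1+k}+\frac{2\mu}{(1+k)(k^2+k+\mu)}\Big]=\frac{e^{-kr}}{2k}\Big[1-\frac{2k}{k^2+k+\mu}\Big].
\]
The Laplace transform of $A_1''$ is $\mu k/(k^2+k+\mu)$. Writing $g_t$ as a Fourier integral, we deduce that
\[
R(t,r)=g_t(r)-\frac2\mu\int_0^\infty g_t(r+\ell)A_1''(\ell)\,d\ell
=\frac1{2\pi}\int_\R e^{-t\eta^2-i\eta r}\,\frac{\mu-\eta^2-i\eta}{\mu-\eta^2+i\eta}\,d\eta .
\]
The last fraction has modulus one, so $|R(t,r)|\le g_t(0)$.

Now $G_{t+(D-1)\tau}\le\chi(4\pi t)^{-n/2}$ for $0\le\tau\le t$. Therefore $K_j\le\chi(4\pi t)^{-n/2}m_j$, and
\[
H(t,X,Z)+K_2(t,x-z,y+\omega)\le\frac{\chi\,[\,g_t(y-\omega)+R(t,y+\omega)\,]}{(4\pi t)^{n/2}}\le\frac{2\chi}{(4\pi t)^{N/2}} .
\]
Inserting these bounds and \eqref{mass} into \eqref{solv}--\eqref{solu} proves \eqref{decv} and \eqref{decu}.

\medskip
\noindent\emph{Step 2: the profile.} Since $h_t\lesssim1/t$ and $A_j-1$ is integrable,
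\[
|m_j(t,r)-2g_t(r)|\lesssim\frac1t,\qquad Q_1(t,0,r)\lesssim\frac1t .
\]
Since $|A_0*A_j|(\ell)\lesssim\ell$, \eqref{moments} and \eqref{hint} give $\int\tau\,\pi_j^{t,r}(d\tau)\lesssim1$. Also $|G_{t+(D-1)\tau}-G_t|\lesssim\tau\,t^{-n/2-1}$ by the mean value theorem. Altogether,
\[
|K_j(t,x,r)-2G_t(x)g_t(r)|\lesssim t^{-(N+1)/2}.
\]
Likewise, $H+K_2$ differs from $G_t(x-z)[g_t(y-\omega)+g_t(y+\omega)]$ by at most $Ct^{-(N+1)/2}$. Finally,
\[
|G_t(x-z)g_t(y\pm\omega)-G_t(x)g_t(y)|\lesssim t^{-N/2}\min(1,|Z|/\sqrt t).
\]
Hence, for $t\ge1$, the left-hand side of \eqref{profile} is at most
\[
\frac{C}{t^{N/2}}\Big[\int_{\R^N_+}\min\Big(1,\frac{1+|Z|}{\sqrt t}\Big)|v_0(Z)|\,dZ+\int_{\R^n}\min\Big(1,\frac{1+|z|}{\sqrt t}\Big)|u_0(z)|\,dz\Big].
\]
The bracket tends to zero by dominated convergence. It is $O(t^{-1/2})$ if the first moments are finite.
\end{proof}

\section{The pointwise behavior of the fundamental solution}\label{s:sharp}

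In this section $(t,x,r)$ is fixed, and no constant depends on it. The variable is $\tau\in[0,t)$, and we write
\[
\sigma:=t-\tau,\qquad\theta:=t+(D-1)\tau\asymp t,\qquad
\psi(\tau):=\max_{k\ge0}\Big[kr-k^2\sigma+\frac{\mu\tau k}{1+k}\Big].
\]
The bracket is strictly concave in $k$. From now on $k=k(\tau)$ denotes its maximizer, that is, the nonnegative root of
\begin{equation}\label{saddle}
2k\sigma=r+\frac{\mu\tau}{(1+k)^2}.
\end{equation}
We shall use the following lemma, which is proved after the theorem.

\begin{lemma}[Size of $Q_j$]\label{lem:Q}
Let $b:=1+k+\sigma^{-1/2}$. For $j\in\{0,1,2\}$ and $0\le\tau<t$,
\[
Q_j(\sigma,\tau,r)\asymp w_j(\tau)\,e^{-\psi(\tau)},\qquad\text{where}\quad w_j(\tau):=\frac{1}{\sigma^{3/2}\,b^{j}}\Big(r+\frac jb+\frac\tau{b^2}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{Step 1: reduction to an integral with a convex phase.} Observe that $\beta'(k)=2k+\mu(1+k)^{-2}\asymp1+k$. By \eqref{saddle}, $\mu\tau(1+k)^{-3}\le2\sigma$. Differentiating \eqref{saddle}, and then rearranging it, we thus get
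\begin{equation}\label{kprime}
k'=\frac{\beta'(k)}{2\sigma+2\mu\tau(1+k)^{-3}}\asymp\frac{1+k}\sigma,
\qquad
(1+k)\sigma\asymp\beta'(k)\sigma=r+\frac{\mu t}{(1+k)^2}.
\end{equation}
In particular $k$ increases to $+\infty$ as $\tau\to t$, and $1+k$ changes by a bounded factor whenever $\sigma$ does.

Let $\Phi(\tau):=|x|^2/4\theta+\psi(\tau)$. Equivalently,
\begin{equation}\label{dual}
\Phi(\tau)=\max_{\bar p,\bar q\ge0}\Big\{\bar p|x|+\bar qr-(\bar p^2+\bar q^2)t+\tau\big[\beta(\bar q)-(D-1)\bar p^2\big]\Big\},
\end{equation}
and the unique maximizer is $(|x|/2\theta,\,k)$. We have
\begin{equation}\label{phider}
\Phi'=\beta(k)-(D-1)\frac{|x|^2}{4\theta^2},\qquad
\Phi''\asymp\frac{(1+k)^2}\sigma+(D-1)^2\frac{|x|^2}{t^3}.
\end{equation}
So $\Phi$ is strictly convex, $\Phi'(0)=B$, and $\Phi'\to+\infty$ as $\tau\to t$. It has a unique minimizer $\tau_*\in[0,t)$, and $\tau_*=0$ if and only if $B\ge0$.

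Since $\Phi'(\tau_*)\ge0$ and $\tau_*\Phi'(\tau_*)=0$, the maximizer in \eqref{dual} at $\tau=\tau_*$ is admissible in \eqref{defL}, where it gives the value $\Phi(\tau_*)$. By \eqref{dual}, any other admissible point gives a smaller value. Hence the maximizer in \eqref{defL} is unique, and
\[
L=\Phi(\tau_*),\qquad p=\frac{|x|}{2\theta(\tau_*)},\qquad q=k(\tau_*).
\]
Lemma \ref{lem:Q} now yields
\begin{equation}\label{reduc}
K_j\asymp\frac{e^{-L}}{t^{n/2}}\,\big(I_j+\one_{j=0}\,a\big),\qquad
I_j:=\int_0^tw_j\,e^{L-\Phi}\,d\tau,\qquad a:=e^{L-\mu t-|x|^2/4Dt}.
\end{equation}
When $r=0$, the definition of $\psi$ shows that $\psi(\tau)\to\mu t$ as $\tau\to t$. Thus, for $j=0$,
\begin{equation}\label{atom}
a=\lim_{\tau\to t}e^{L-\Phi(\tau)}\le1 .
\end{equation}
Last, \eqref{saddle} gives $r+\tau/b^2\lesssim b\sigma$, and $b^{-2}\le\sigma$. Therefore
\begin{equation}\label{crude}
w_j\lesssim\sigma^{-1/2}b^{1-j}\le\sigma^{j/2-1}\quad(j=1,2),\qquad w_0\le t\,\sigma^{-1/2}.
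\end{equation}

\medskip
\noindent\emph{Step 2: the case $B\ge0$.} Here $\tau_*=0$, which gives the stated values of $q$ and $L$. We have $|D-1||x|^2/4t^2=|\beta(q)-B|\lesssim(1+q)^2+B$. So \eqref{phider} implies
\[
\Phi(\tau)-L\gtrsim B\tau+(1+q)^2\frac{\tau^2}t\quad\text{on }[0,t),
\]
and the reverse inequality on $[0,t/2]$. As $1/W=B+(1+q)/\sqrt t+1/t$, it follows that $W\le t$, that $e^{L-\Phi}\lesssim e^{-c\tau/W}$ on $[0,t)$, and that $e^{L-\Phi}\gtrsim1$ on $[0,W/2]$. On $[0,t/2]$ we have $\sigma\asymp t$ and $b\asymp\kappa$. Consequently,
\begin{equation}\label{main1}
\int_0^{t/2}w_j\,e^{L-\Phi}\,d\tau\asymp\frac W{t^{3/2}\kappa^j}\Big(r+\frac j\kappa+\frac W{\kappa^2}\Big).
\end{equation}
Put $T:=t/W\ge\kappa\sqrt t$. By \eqref{crude} and $b\ge\kappa$, the integral over $(t/2,t)$ is at most a constant times
\[
\sqrt t\,\kappa^{1-j}e^{-cT/2}\le\frac{W}{t^{3/2}\kappa^{j+1}}\,T^3e^{-cT/2}\quad(j=1,2),
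\qquad
t^{3/2}e^{-cT/2}\le\frac{W^2}{t^{3/2}\kappa^2}\,T^4e^{-cT/2}\quad(j=0).
\]
It is thus dominated by \eqref{main1}, and (i) follows from \eqref{reduc}.

\medskip
In the next two steps $B<0$, so that $D>1$ and $\Phi'(\tau_*)=0$. Put $\sigma_*:=t-\tau_*$ and $\eps_*:=(1+q)\sqrt{\sigma_*}$. By \eqref{phider} and \eqref{kprime},
\begin{equation}\label{star}
\frac{|x|^2}{t^2}\asymp\beta(q)\lesssim(1+q)^2,\qquad\eps_*^2\asymp(1+q)r+\frac t{1+q}.
\end{equation}
In view of \eqref{reduc}, we have to show that
\begin{equation}\label{goal}
I_j+\one_{j=0}\,a\asymp\kappa^{-j-1}\big(q+t^{-1/2}\big).
\end{equation}

\medskip
\noindent\emph{Step 3: the case $B<0$ and $\eps_*\ge1$.} Here $t^{-1/2}\le\sigma_*^{-1/2}\le1+q$, so $\kappa\asymp1+q$. Moreover
\[
q+\sigma_*^{-1/2}\asymp q+t^{-1/2}.
\]
Indeed, both sides are of order $q$ if $q\ge1$, while \eqref{star} gives $\sigma_*\asymp t$ if $q\le1$.

Let $J:=\{\tau\in[0,t):|\tau-\tau_*|\le\sigma_*/2\}$. On $J$ we have $\sigma\asymp\sigma_*$, $b\asymp1+k\asymp\kappa$ and $\Phi''\asymp\kappa^2/\sigma_*$. Write $\tau=\tau_*+\zeta\sqrt{\sigma_*}/(1+q)$. By \eqref{kprime} and \eqref{saddle}, on $J$,
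\[
\Phi-L\asymp\zeta^2,\qquad|k-q|\asymp\frac{|\zeta|}{\sqrt{\sigma_*}},\qquad
w_j\,d\tau\asymp\kappa^{-j-1}\Big(k+\frac j{\kappa\sigma_*}\Big)d\zeta .
\]
For an upper bound, we use $1/(\kappa\sigma_*)\le\sigma_*^{-1/2}$ and integrate in $\zeta$. For a lower bound, we keep only $\frac14\le\zeta\le\frac12$, which lies in $J$ and on which $k\ge q+c\sigma_*^{-1/2}$. This gives
\begin{equation}\label{main2}
\int_Jw_j\,e^{L-\Phi}\,d\tau\asymp\kappa^{-j-1}\big(q+\sigma_*^{-1/2}\big).
\end{equation}
Where $|\tau-\tau_*|=\sigma_*/2$, we have $\Phi-L\asymp\kappa^2\sigma_*$. By convexity, outside $J$,
\[
\Phi-L\gtrsim\kappa^2|\sigma-\sigma_*|\gtrsim\kappa^2\sigma+\eps_*^2 .
\]
By \eqref{crude}, the rest of $I_j$ is then $\lesssim\kappa^{-j}e^{-c\eps_*^2}$ for $j=1,2$. By \eqref{crude}, \eqref{atom} and \eqref{star}, the rest of $I_0+a$ is $\lesssim(1+t/\kappa)e^{-c\eps_*^2}\lesssim\eps_*^2e^{-c\eps_*^2}$. In all cases it is $\lesssim\kappa^{-j}/\eps_*\asymp\kappa^{-j-1}\sigma_*^{-1/2}$, hence dominated by \eqref{main2}. This proves \eqref{goal}.

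\medskip
\noindent\emph{Step 4: the case $B<0$ and $\eps_*<1$.} Now \eqref{star} gives
\begin{equation}\label{small}
qr+\frac t{1+q}\lesssim1 .
\end{equation}
In particular $q+t^{-1/2}\gtrsim1$, so that $q+t^{-1/2}\asymp\kappa$. The right-hand side of \eqref{goal} is thus of order $\kappa^{-j}$.

We test \eqref{dual} with $(p,q/2)$. Using $(D-1)p^2=\beta(q)$ and \eqref{small}, we find
\[
\Phi(\tau)-L\ge\frac34q^2\sigma-\frac{qr}2-\frac{\mu\tau q}{(1+q)(2+q)}\ge\frac34q^2\sigma-C .
\]
By \eqref{crude}, $I_j\lesssim\min(\sqrt t,1/q)^j\asymp\kappa^{-j}$ for $j=1,2$, and $I_0+a\lesssim t/\kappa+1\lesssim1$.

For the lower bound with $j=1,2$, let $\bar\sigma:=\min(t,(1+q)^{-2})$, so that $\sigma_*\le\bar\sigma\asymp\kappa^{-2}$. When $\sigma\ge\sigma_*/2$, we have $1+k\lesssim1+q$, and therefore $|\Phi'|\lesssim(1+q)^2$ by \eqref{phider} and \eqref{star}. Hence, for $\bar\sigma/2\le\sigma\le\bar\sigma$,
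\[
\Phi-L\lesssim1,\qquad b\asymp\kappa,\qquad w_j\ge\sigma^{-3/2}b^{-j-1}\asymp\kappa^{2-j},
\]
and so $I_j\gtrsim\kappa^{-j}$. For $j=0$ we use $\theta\le Dt$ to write
\[
L=\Phi(\tau_*)\ge\frac{|x|^2}{4Dt}-q^2\sigma_*+\frac{\mu\tau_*q}{1+q}
\ge\frac{|x|^2}{4Dt}+\mu t-(q^2+\mu)\sigma_*-\frac{\mu t}{1+q}.
\]
By $\eps_*<1$ and \eqref{small}, this means $a\gtrsim1$. The proof of (ii) is complete.

\medskip
\noindent\emph{Step 5: the Robin kernel.} At $\tau=0$ we have $b=1+r/2t+t^{-1/2}$, and Lemma \ref{lem:Q} gives
\[
\frac{Q_1(t,0,r)}{g_t(r)}\asymp\frac r{tb}+\frac1{tb^2}\asymp\min\Big(1,\frac{1+r}t\Big).
\]
Indeed $b\asymp1$ if $1+r\le t$, and $b\asymp\max(r/t,t^{-1/2})$ otherwise. Since $g_t(y+\omega)=e^{-y\omega/t}g_t(y-\omega)$, the bracket in \eqref{defH}, divided by $g_t(y-\omega)$, is of order
\[
1-e^{-y\omega/t}+e^{-y\omega/t}\min\Big(1,\frac{1+y+\omega}t\Big)\asymp\min\Big(1,\frac{(1+y)(1+\omega)}t\Big).
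\]
This is (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
We use the classical exponential tilting of large deviation theory. Put
\[
\lambda:=\frac{\mu\tau}{1+k},\qquad\eps:=(1+k)\sqrt\sigma,\qquad s:=(1+k)\ell .
\]
By \eqref{saddle}, $\lambda\le2k(1+k)\sigma\le2\eps^2$ and $r+\ell-2k\sigma=(s-\lambda)/(1+k)$. Thus
\[
\frac{(r+\ell)^2}{4\sigma}=\frac{(s-\lambda)^2}{4\eps^2}+k(r+\ell)-k^2\sigma .
\]
From the series defining $f_j$,
\[
e^{-k\ell}f_j(\mu\tau,\ell)\,d\ell=(1+k)^{-j}e^{-\mu\tau k/(1+k)}f_j(\lambda,s)\,ds .
\]
Let $E_i:=\int_0^\infty f_i(\lambda,s)e^{-(s-\lambda)^2/4\eps^2}ds$. The last two identities and \eqref{bias} give the exact formula
\[
Q_j(\sigma,\tau,r)=\frac{e^{-\psi(\tau)}}{\sqrt{4\pi}\,\sigma^{3/2}}\Big[r\,\frac{E_j}{(1+k)^j}+j\,\frac{E_{j+1}}{(1+k)^{j+1}}+\mu\tau\,\frac{E_{j+2}}{(1+k)^{j+2}}\Big].
\]
The quantity $E_0$ plays no role, since $r=0$ when $j=0$. For $1\le i\le4$, Lemma \ref{lem:E} gives
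\[
\frac{E_i}{(1+k)^i}\asymp\min\Big(\frac1{1+k},\sqrt\sigma\Big)^i\asymp b^{-i}.\qedhere
\]
\end{proof}

\begin{remark}[Where the fast road becomes visible]
Let $D>1$, $r=0$, $t\ge1$ and $0<|x|\le t$. Then $q\asymp|x|^2/t^2$ by \eqref{star}, and $\tau_*\asymp qt$ by \eqref{saddle}. Hence
\[
\frac{|x|^2}{4t}-L=t\Big[\Big(\frac{|x|}{2t}-p\Big)^2+q^2\Big]\asymp\frac{|x|^4}{t^3}.
\]
Along the road, the kernels thus stay comparable to the Gaussian of the field exactly as long as $|x|=O(t^{3/4})$.
\end{remark}

For the nonlinear problem, the following rough consequence is enough.

\begin{corollary}[Gaussian bounds in the field]\label{cor:gauss}
Let $D_-:=\min(1,D)$ and $D_+:=\max(1,D)$. The kernel $\mathcal K(t,X,Z):=H(t,X,Z)+K_2(t,x-z,y+\omega)$ satisfies, for all $t>0$ and $X,Z\in\R^N_+$,
\[
G_{D_-t}(x-z)\,g_t(y-\omega)\lesssim\mathcal K(t,X,Z)\lesssim G_{D_+t}(x-z)\,g_t(y-\omega).
\]
\end{corollary}

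\begin{proof}
We have $G_{D_-t}\lesssim G_\theta\lesssim G_{D_+t}$, and so $G_{D_-t}\,m_2\lesssim K_2\lesssim G_{D_+t}\,m_2$. The upper bound follows from \eqref{mass} and Theorem \ref{th:sharp} (iii). The lower bound also follows from (iii) when $(1+y)(1+\omega)\ge t$.

Otherwise $t\ge1$, $y\omega\le t$ and $r:=y+\omega\le t$. We apply (i) at $(t,0,r)$, where $\kappa\asymp1$ and $W\asymp(q+t^{-1/2})^{-1}$. This gives
\[
m_2(t,r)\gtrsim\Big(qW+\frac{W^2}t\Big)g_t(r)\asymp g_t(r)\asymp g_t(y-\omega).\qedhere
\]
\end{proof}

\section{Applications}\label{s:appl}

\noindent\textbf{On the flux.} The leading terms of $\mu u$ and $v|_{y=0}$ cancel. However, the road equation says that $F=D\Delta u-\partial_tu$, so it suffices to differentiate \eqref{profile}.

\begin{proof}[Proof of Theorem \ref{th:flux}]
We may assume $\|v_0\|_{L^1}+\|u_0\|_{L^1}\le1$. Differentiating \eqref{defK} in $x$ and using \eqref{mass}, we get $\|\nabla^3u(t)\|_{L^\infty}\lesssim t^{-(N+3)/2}$.

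By Theorem \ref{th:decay} and interpolation, $S(t)$ has norm $\lesssim t^{-N/4}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. By \eqref{selfadj} and the spectral theorem, $\mathcal A^2S(t)$ has norm $\lesssim t^{-2}$ on $L^2$. Writing $\partial_t^2S(t)=S(t/3)\,[\mathcal A^2S(t/3)]\,S(t/3)$, we obtain $\|\partial_t^2u(t)\|_{L^\infty}\lesssim t^{-N/2-2}$.

On $[1,2]\times\R^n$, consider
\[
\phi_\rho(t,x):=\rho^Nu(\rho^2t,\rho x)-\frac{2M}\mu\Gamma(t,x,0).
\]
As $\rho\to\infty$, $\phi_\rho\to0$ uniformly by \eqref{profile}, while $\partial_t^2\phi_\rho$ and $\nabla^3\phi_\rho$ stay bounded. We use the interpolation inequalities, in supremum norm,
\[
\|\partial_t\phi\|\lesssim\|\phi\|+\|\phi\|^{1/2}\|\partial_t^2\phi\|^{1/2},\qquad
\|\nabla^2\phi\|\lesssim\|\phi\|^{1/3}\|\nabla^3\phi\|^{2/3}.
\]
They show that $(D\Delta-\partial_t)\phi_\rho\to0$ uniformly. Scaling back,
\[
F(t,x)=\frac{2M}\mu(D\Delta_x-\partial_t)\Gamma(t,x,0)+o(t^{-N/2-1}),
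\]
which is the announced formula.
\end{proof}

Let us compare with \cite[Section 6]{ADT}, taking $M>0$. For large $t$, $F(t,0)$ is positive if $D<\frac N{N-1}d$ and negative if $D>\frac N{N-1}d$. For $N=2$, this proves the threshold $D=2d$ observed there. Its agreement with the Fisher-KPP threshold of \cite{BRR1} is special to that dimension, since for fronts depending on a single road variable the latter is $2d$ for every $N$.

If $D<d$ or $D>\frac N{N-1}d$, the limit profile changes sign at
\[
|x|^2=2dt\,\frac{(N-1)D-Nd}{D-d},
\]
which accounts for the observed change of sign at distance of order $\sqrt t$. For $N=2$ and $\frac43d<D<2d$, the profile is positive with two bumps, which is the other shape reported in \cite{ADT}. On the other hand, for $N=2$ and every $D\ne2d$, $|F(t,0)|$ is of exact order $t^{-2}$. The rate $t^{-3/2}$ suggested by the simulations for $D=100$ is therefore not the asymptotic one.

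\medskip
\noindent\textbf{On the Fujita exponent.} We use the following classical facts on $\partial_tU=\Delta U+U^{1+\alpha}$ in $\R^N$. If $0<\alpha\le2/N$, no solution with a bounded, nonnegative, nontrivial datum is global \cite{Fuj,Hay,KST}. If $\alpha>2/N$, the solution starting from a small enough multiple of a Gaussian is global \cite{Fuj}.

\begin{proof}[Proof of Theorem \ref{th:fujita}]
The source acts only in the field, so Duhamel's formula gives a closed equation for $v$:
\[
v(t,X)=v_{\rm lin}(t,X)+\int_0^t\int_{\R^N_+}\mathcal K(t-s,X,Z)\,v(s,Z)^{1+\alpha}\,dZ\,ds,
\]
where $v_{\rm lin}$ is given by \eqref{solv}. The component $u$ remains bounded as long as $v$ does. Let $\mathcal N_\pm(t)$ be the Neumann semigroup of $D_\pm\Delta_x+\partial_{yy}$ in $\R^N_+$. Its kernel is comparable to $G_{D_\pm t}(x-z)g_t(y-\omega)$. After an even reflection in $y$ and a dilation in $x$, it is the heat semigroup of $\R^N$.

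Let $\alpha\le2/N$, and suppose that the solution is global. The kernels being positive, we may assume $v_0>0$ after a shift in time. By Corollary \ref{cor:gauss},
\[
v(t)\ge c\,\mathcal N_-(t)v_0+c\int_0^t\mathcal N_-(t-s)\,v(s)^{1+\alpha}\,ds .
\]
Thus $c^{1/\alpha}v$ provides a global supersolution of the integral form of $\partial_tU=\Delta U+U^{1+\alpha}$ in $\R^N$, with a positive datum. Monotone iteration produces a global positive solution, which is a contradiction.

Let $\alpha>2/N$, and let $C$ be such that $\mathcal K$ is at most $C$ times the kernel of $\mathcal N_+$. There is a global positive solution $U$ of $\partial_tU=(D_+\Delta_x+\partial_{yy})U+U^{1+\alpha}$ which is even in $y$. Then $C^{-1/\alpha}U$ is a supersolution of the integral equation for $v$ whenever $u_0=0$ and $0\le v_0\le C^{-1-1/\alpha}U(0)$. By monotone iteration, these data give global solutions.
\end{proof}

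\appendix
\section{Appendix}

\subsection{The kernels $g_t$ and $h_t$}

For $k>0$, we have the standard Laplace transforms
\begin{equation}\label{lapg}
\int_0^\infty e^{-k^2t}g_t(r)\,dt=\frac{e^{-k|r|}}{2k}\quad(r\in\R),\qquad\int_0^\infty e^{-k^2t}h_t(r)\,dt=e^{-kr}\quad(r>0).
\end{equation}
Since $h_t=-2g_t'$, we also have, for $r\ge0$,
\begin{equation}\label{hint}
\int_0^\infty h_t(r+\ell)\,d\ell=2g_t(r),\qquad\int_0^\infty\ell\,h_t(r+\ell)\,d\ell=2\int_r^\infty g_t\le1 .
\end{equation}

\subsection{The densities $f_j$}

For $j\ge1$, $f_j(\lambda,\cdot)$ is the density of a sum of $j+m$ independent exponential variables of mean one, where $m$ is Poisson with mean $\lambda$. Its mean is $\lambda+j$ and its variance is $2\lambda+j$. For $j=0$, it is the absolutely continuous part of the law of this sum. Working term by term, one finds $0\le f_j\le1$ and
\begin{gather}
\int_0^\infty e^{-k\ell}f_j(\lambda,\ell)\,d\ell=\frac{e^{-\lambda k/(1+k)}}{(1+k)^j}-\one_{j=0}\,e^{-\lambda},\label{lapf}\\
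\ell f_j(\lambda,\ell)=jf_{j+1}(\lambda,\ell)+\lambda f_{j+2}(\lambda,\ell).\label{bias}
\end{gather}

\begin{lemma}[Gaussian averages of $f_i$]\label{lem:E}
Let $1\le i\le4$, $\eps>0$ and $0\le\lambda\le2\eps^2$. Then, with absolute constants,
\[
E_i:=\int_0^\infty f_i(\lambda,s)\,e^{-(s-\lambda)^2/4\eps^2}\,ds\asymp\min(1,\eps)^i .
\]
\end{lemma}

\begin{proof}
If $\eps\ge1$, Jensen's inequality gives
\[
1\ge E_i\ge\exp\Big(-\frac{2\lambda+i+i^2}{4\eps^2}\Big)\ge e^{-6}.
\]
If $\eps\le1$, then $\lambda\le2\eps\le2$. Keeping only the term $m=0$ for the lower bound, and using $e^{-s}s^m\le m!$ for the upper bound, we get
\[
\frac{e^{-2-s}s^{i-1}}{(i-1)!}\le f_i(\lambda,s)\le s^{i-1}.
\]
Since $0\le\lambda/\eps\le2$, the substitution $s=\eps s'$ gives $E_i\asymp\eps^i$.
\end{proof}

\end{document}
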